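# A direct proof of the large deviation bounds for Kac's hard-sphere walk

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and statement

### Previous results

The homogeneous hard-sphere Boltzmann equation has weak solutions with increasing energy, constructed by Lu and Wennberg [LW]. Léonard [Le] proved a large deviation upper bound for Kac's particle model, with a rate function that vanishes on these solutions. For a regularised kernel, Heydecker [He] showed that they are nevertheless exponentially unlikely, and proved a lower bound on paths whose collision flux has a finite second moment. See [BBBO, Su] for related models.

Basile, Benedetto, Bertini and Caglioti [BBBC] treated true hard spheres. They proved an upper bound with a larger rate function. They matched it on paths whose flux has a finite second moment and on a class of Lu–Wennberg solutions. This is the form in which the result is used in later work [BBBH], and I know of no other proof of it.

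The lower bounds in [BBBO, He, BBBC] tilt the collision kernel. In [BBBC] this requires a law of large numbers for perturbed walks, based on uniqueness for a perturbed Boltzmann equation. It also requires an approximation theorem for paths, proved by convolution in velocity, convolution in time and truncation. The approximation changes the initial datum, and a Gaussian lower bound on the initial density is assumed to control that change.

### What is new

We prove the theorem of [BBBC] without these ingredients. We sample the desired collisions from a Poisson process and let the particles imitate them. Collisions are linear isometries, so they do not amplify the errors of imitation. The target path is never regularised, and no uniqueness theorem is used.

The resulting lower bound, Proposition 2, is new. It holds for deterministic initial data, so the static and dynamic problems separate completely, and the Gaussian lower bound is no longer needed.

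There are two further simplifications. A projection onto the energy sphere replaces the local central limit and Gärtner–Ellis theorems. Recording energy and momentum as an observable treats both ensembles together, with no theorem on mixtures. The martingale upper bound and the construction in Section 5 follow known lines [Le, LW, BBBC]. Like [BBBC], we do not claim a lower bound on all paths.

### The model

Fix $d\ge2$ and $T>0$, and write $\rho(f)=\int f\,d\rho$. For $x=(v,v_*)\in\mathbb R^{2d}$ and $\omega\in S^{d-1}$, put $\hat\omega=(\omega,-\omega)$ and
$$x'=(v',v_*')=T_\omega x=x-(x\cdot\hat\omega)\hat\omega,\qquad b(x,\omega)=\tfrac14|x\cdot\hat\omega|.$$
The map $T_\omega$ is a linear isometry, $|T_\omega x-x|=4\sqrt2\,b$, and $b$ is 1-Lipschitz in $x$.

In Kac's walk with $N$ particles, each ordered pair $(v_i,v_j)$ jumps to $T_\omega(v_i,v_j)$ at rate $N^{-1}b_{ij}\,d\omega$, where $b_{ij}=b((v_i,v_j),\omega)$. Let $P_{\mathbf v}$ be its law started from $\mathbf v$, and let $\pi^N_t=N^{-1}\sum_i\delta_{v_i(t)}$.

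A function or measure in the variables $(t,x,x')$ is *symmetric* if it is invariant under $v\leftrightarrow v_*$ and under $v'\leftrightarrow v_*'$. A *flux* is a finite symmetric measure. We define the fluxes $Q^N$ and $Q^\pi$ by their values on symmetric functions:
$$Q^N(F)=\frac1N\sum_{\text{collisions}}F(t,x,x'),\qquad Q^\pi(F)=\int F(t,x,T_\omega x)\,b\;dt\,\pi_t^{\otimes2}(dx)\,d\omega .$$
Measures carry the weak topology, and càdlàg paths of probability measures carry the Skorokhod topology. Let $\mathcal S$ be the closed set of pairs $(\pi,Q)$ such that
$$\pi_t(\phi)-\pi_0(\phi)=Q(1_{[0,t]}\nabla\phi),\qquad \nabla\phi=\phi(v')+\phi(v_*')-\phi(v)-\phi(v_*),\tag{1}$$
for all $t$ and all bounded continuous, hence all bounded Borel, $\phi$. Let $\hat{\mathcal S}\subset\mathcal S$ be the subset where $Q(|x|^2+|x'|^2)<\infty$. A path of bounded energy is a weak solution of the Boltzmann equation exactly when $(\pi,Q^\pi)\in\mathcal S$.

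### The rate function

Let $\ell(k,b)=k\log(k/b)-k+b\ge0$. For $\pi$ of bounded energy, put $J(\pi,Q)=\int\ell(dQ/dQ^\pi,1)\,dQ^\pi$ if $Q\ll Q^\pi$, and $J=\infty$ otherwise. If $J<\infty$, then $\pi$ is continuous by (1). We will use Young's inequality
$$kF\le\ell(k,b)+b(\mathrm e^F-1).\tag{2}$$

Let $\zeta_0(v)=|v|^2/2$, $\zeta(v)=(\zeta_0(v),v)$ and $Z=\{z=(e,u):e>|u|^2/2\}$. We make one assumption on the initial density $m$.

**(M)** $m$ is a continuous probability density and $\{m>0\}$ is dense. There is $\gamma^*\in(0,\infty]$ such that $m\,\mathrm e^{\gamma\zeta_0}$ is bounded for every $\gamma<\gamma^*$, and $m(\mathrm e^{\gamma^*\zeta_0})=\infty$ if $\gamma^*<\infty$.

By Fourier inversion, (M) follows from items (i)–(iii) of Assumption 2.1 in [BBBC]. Item (iv), the Gaussian lower bound, is not assumed.

Let $C_z$ be the set of probability measures with mean $u$ and $\rho(\zeta_0)\le e$. With $\infty\cdot0=0$, define
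$$K_z(\rho)=\operatorname{Ent}(\rho|m)+\gamma^*\big(e-\rho(\zeta_0)\big)\ \text{ on }C_z,\qquad K_z=\infty\ \text{ elsewhere},\qquad A(z)=\inf K_z .$$
On the closed set $\mathcal X=\{(z,\pi,Q)\in\mathbb R^{1+d}\times\mathcal S:\pi_t\in C_z\text{ for all }t\}$ put
$$\mathcal I(z,\pi,Q)=K_z(\pi_0)+J(\pi,Q),$$
and put $\mathcal I=\infty$ off $\mathcal X$. Finiteness of $\mathcal I$ forces $z\in Z$. We consider two initial laws, each with its rate function $I$ on $\mathcal S$.

* **Canonical.** The law is $m^{\otimes N}$, and $I=\inf_z\mathcal I(z,\cdot)$.
* **Microcanonical.** Given $z_N\to z\in Z$, the law is $m^{\otimes N}$ conditioned on the sphere $\Sigma_N=\{\mathbf v:\pi^N(\zeta)=z_N\}$. That is, its density with respect to the uniform measure on $\Sigma_N$ is proportional to $\prod_i m(v_i)$. Here $I=\mathcal I(z,\cdot)-A(z)$.

These are the rate functions of [BBBC], which are written there using the tilt $m_z\propto\mathrm e^{\boldsymbol\gamma\cdot\zeta}m$ with $m_z(\zeta)=z$. Indeed, if $\gamma_0<\gamma^*$ is the energy component of $\boldsymbol\gamma$, then on $C_z$
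$$K_z(\rho)=\Big[\operatorname{Ent}(\rho|m_z)+(\gamma^*-\gamma_0)\big(e-\rho(\zeta_0)\big)\Big]+\Big[\boldsymbol\gamma\cdot z-\log m(\mathrm e^{\boldsymbol\gamma\cdot\zeta})\Big].$$
The first bracket is their $H_{e,u}$, whose minimum is zero. The second is Cramér's function, which therefore equals $A(z)$.

**Theorem 1.** *Assume (M), and let $P^N$ be the law of $(\pi^N,Q^N)$ in either ensemble.*

**(a)** *$I$ has compact level sets, and $\limsup\frac1N\log P^N(C)\le-\inf_CI$ for closed $C\subset\mathcal S$.*

**(b)** *For open $O\subset\mathcal S$, $\liminf\frac1N\log P^N(O)\ge-\inf_{O\cap\hat{\mathcal S}}I$.*

**(c)** *Let $\mathcal E$ be a nonconstant, nondecreasing, left-continuous step function on $[0,T]$, and let $f_0$ be a probability density with energy $\mathcal E(0)$. In the microcanonical case assume $\mathcal E(T)\le e$. There is a weak solution $\pi_t=f_t\,dv$, starting from $f_0$ and with $\pi_t(\zeta_0)=\mathcal E(t)$, such that every neighbourhood $O$ of $(\pi,Q^\pi)$ satisfies*
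$$\liminf\tfrac1N\log P^N(O)\ge-I(\pi,Q^\pi).$$
*Moreover,*
$$I(\pi,Q^\pi)=\begin{cases}\operatorname{Ent}(f_0|m)+\gamma^*\big(\mathcal E(T)-\mathcal E(0)\big)&\text{(canonical)},\\ K_z(f_0)-A(z)&\text{(microcanonical)}.\end{cases}$$

This contains Theorems 3.2, 6.1, 7.3 and 7.7 of [BBBC], in the arXiv numbering.

## 2. The dynamic lower bound

**Proposition 2.** *Let $(\pi,Q)\in\hat{\mathcal S}$ have bounded energy and $J(\pi,Q)<\infty$. Let $\mathbf v^N$ be deterministic configurations whose empirical measures tend to $\pi_0$, with $N^{-1}\sum_i|v_i^N|^2\le M$. Then for every neighbourhood $O$ of $(\pi,Q)$,*
$$\liminf\tfrac1N\log P_{\mathbf v^N}\big((\pi^N,Q^N)\in O\big)\ge-J(\pi,Q).$$
*The same holds along any subsequence of values of $N$.*

Two familiar ideas enter the proof. Comparing velocities in mean square under common collision parameters goes back to Tanaka [Ta]; see also [CF]. Steering a jump process along a prescribed flux is standard on finite state spaces; see [PR].

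We use the entropy formula for point processes in the following form. Suppose that velocities start from $\mathbf v$ and change only by collisions. Suppose that, in some filtration, the pair $(i,j)$ collides at predictable rate $\tilde\lambda_{ij}(t,\omega)\,d\omega$, and that the total rate is bounded by a deterministic integrable function of $t$. Then the law $\tilde P$ of the trajectory satisfies
$$\operatorname{Ent}(\tilde P|P_{\mathbf v})\le\mathbb E\sum_{i\ne j}\iint\ell(\tilde\lambda_{ij},b_{ij}/N)\,d\omega\,dt.\tag{3}$$
In the filtration generated by the collisions this follows from Girsanov's formula [Ja]. Passing to that filtration replaces $\tilde\lambda_{ij}$ by a conditional expectation, which lowers the right side by convexity.

### Proof of Proposition 2

Put $\mu=dt\,\pi_t^{\otimes2}(dx)\,d\omega$, $k=b\,dQ/dQ^\pi$ and $q=k\mu$, using a symmetric version of the density. Then $q(F)=Q(F)$ for symmetric $F$, and
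$$J(\pi,Q)=\int\ell(k,b)\,d\mu=q\big(\log(k/b)-1\big)+Q^\pi(1).\tag{4}$$
We have
$$q\big(1+|x|^2+|\log b|+|\log k|\big)<\infty.\tag{5}$$
Indeed, $\log^+b\le|x|$, inequality (2) with $F=\log^+(1/b)$ controls the negative part of $\log b$, and $k|\log(k/b)|\le\ell(k,b)+k+b$.

Fix $s\in(0,\frac14)$ and put $\delta=s^6$. We will let $N\to\infty$ and then $s\to0$. Constants $C$ do not depend on $N$, $s$, or the radius $R$ below.

**Step 1: rounding.** If $|v|\le R$, let $\bar v$ be $v$ with each coordinate rounded towards zero to a multiple of $R^{-2}$. If $|v|>R$, let $\bar v=0$. This map has a finite range $Y$, and
$$|\bar v|\le\min(|v|,R),\qquad R\,|\bar v-v|\le\sqrt d/R+|v|^21_{|v|>R}.$$
Write $\bar x=(\bar v,\bar v_*)$ and $r=|\bar x-x|+|\overline{x'}-x'|$. By (5) and the energy bound, we can choose $R\ge1$ so large that
$$R\,q(r)\le\delta,\qquad\sup_t\pi_t(|\bar v-v|)\le\delta,\qquad \frac d{R^4}+4R^2\pi_0(|v|>R)<\delta,\qquad \frac M{R^2}\le\frac\delta2.\tag{6}$$
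By avoiding countably many values of $R$, we also arrange that the sets $\{|v|\le R,\ \bar v=a\}$ have $\pi_0$-null boundaries.

For $a\in Y$ let $p_t(a)=\pi_t(\bar v=a)$. Let $\bar k$ be the conditional expectation of $k$ under $\mu$, given $(t,\bar x,\omega)$. By Jensen's inequality, $\log\bar k\in L^1(q)$ and
$$q(\log\bar k)=\mu(\bar k\log\bar k)\le\mu(k\log k)=q(\log k).\tag{7}$$

**Step 2: the imitating process.** Put $n=(1-\delta)N$. Some particles carry a *label* $y_i\in Y$, their intended velocity. Let $L_t(a)$ be the number with label $a$. There will always be $n+o(N)$ labels in total.

Call a particle *slow* if its speed is at most $R$. By conservation of energy and (6), at most $\delta N/2$ particles are not slow. So for large $N$, unlabelled slow particles are always available.

Initially, give label $a$ to $L_0(a)=\lceil np_0(a)+N^{2/3}\rceil$ slow particles, arranging that $y_i=\bar v_i$ for as many as possible. This fails for at most $N\pi_0(|v|>R)+o(N)$ labels. By (6), the error
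$$D_t=\frac1N\sum_{i\text{ labelled}}|v_i(t)-y_i(t)|^2$$
satisfies $D_0\le\delta$ for large $N$.

Let $\Pi$ be a Poisson point process with intensity $nq$, revealed in order of time. At each point $(t,x,\omega)$ do the following.

1. Choose uniformly an ordered pair $i\ne j$ with $(y_i,y_j)=\bar x$. Write $w=(v_i,v_j)$.
2. If $b(w,\omega)\ge\delta$, perform the collision $w\to T_\omega w$. Otherwise leave $w$ unchanged.
3. In both cases, change the two labels to $\overline{x'}$.
4. If either particle now has speed above $3R$, move its label to an unlabelled slow particle.

Freeze the process after the first time $\tau$ at which $|L_t(a)-np_t(a)-N^{2/3}|\ge\frac12N^{2/3}$ for some $a$. By (1), up to time $\tau$,
$$L_t(a)-L_0(a)-n\big(p_t(a)-p_0(a)\big)=(\Pi-nq)\big(1_{[0,t]}\nabla1_{\{\bar v=a\}}\big).$$
The right side is a martingale with variance $O(N)$. Doob's inequality gives $\mathbb P(\tau\le T)\to0$.

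For $t\le\tau$ we have $L_{t-}(a)\ge np_t(a)+2$. So rule 1 can always be carried out, and at least $n^2p_t(a)p_t(a_*)$ pairs carry the labels $(a,a_*)$. A given labelled pair is therefore chosen at a rate $\lambda_{ij}(t,\omega)\,d\omega$ with
$$\lambda_{ij}(t,\omega)\le\bar k\big(t,(y_i,y_j),\omega\big)/n,\tag{8}$$
where $\bar k$ is viewed as a function of $(t,\bar x,\omega)$. In the same way, the points with $k\le1/s$ contribute at most $1/(sn)$ to $\lambda_{ij}$. We set $\lambda_{ij}=0$ for all other pairs and after time $\tau$.

**Step 3: the error stays small.** By rule 4, labelled particles have speed at most $3R$. Since $T_\omega$ is an isometry, $|T_\omega\bar x-\overline{x'}|\le r$. If the collision is performed, rules 2 and 3 change $ND_t$ by
$$|T_\omega w-\overline{x'}|^2-|w-\bar x|^2=|T_\omega w-\overline{x'}|^2-|T_\omega w-T_\omega\bar x|^2\le CRr.$$
If it is skipped, there is the additional term
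$$|w-\overline{x'}|^2-|T_\omega w-\overline{x'}|^2=2\,\overline{x'}\cdot(T_\omega w-w)\le C\delta|x|.$$
Rule 4 replaces an error of size at least $2R$ by one of size at most $2R$. Summing over the points of $\Pi$ gives
$$\mathbb E\sup_tD_t\le\delta+C\,q(Rr+\delta|x|)\le C\delta.\tag{9}$$

**Step 4: the process follows $(\pi,Q)$.** Call a point of $\Pi$ *good* if $t\le\tau$, $b(x,\omega)\ge s$ and $|w-x|\le2s^2$. At a good point,
$$b(w,\omega)\ge(1-2s)\,b(x,\omega)\ge\delta,\tag{10}$$
so the collision is performed. Let $B$ be the number of other points, which we call *bad*.

The expected number of points after $\tau$ is $o(N)$, by Cauchy–Schwarz. At time $t$, at most $2N^2D_t/s^4$ labelled pairs have velocities farther than $s^2$ from their labels. By (9) and the remark after (8), the points with $k\le1/s$ choose such a pair at most $CN\delta/s^5=CNs$ times in expectation. Hence
$$\limsup_N\frac{\mathbb EB}N\le q(b<s)+q(k>1/s)+q(r>s^2)+Cs=o\Big(\frac1{\log(1/s)}\Big)\quad(s\to0).\tag{11}$$
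The last step uses the logarithmic moments in (5), and $q(r>s^2)\le s^4$.

On $\{\tau>T\}$, the bounded-Lipschitz distance from $\pi^N_t$ to $\pi_t$ is at most $\sqrt{D_t}+3\delta+o(1)$, uniformly in $t$. To see this, discard the unlabelled particles, replace velocities by labels, replace $L_t/N$ by $p_t$, and use (6).

For bounded Lipschitz symmetric $F$,
$$|Q^N(F)-\Pi(F)/N|\le C_F\big(s^2\Pi(1)+B\big)/N,$$
and $\Pi(F)/N\to(1-\delta)Q(F)$ in probability. Thus $(\pi^N,Q^N)\to(\pi,Q)$ in probability as $N\to\infty$ and then $s\to0$. In the same limit $\mathbb EQ^{\pi^N}(1)\to Q^\pi(1)$, because the energies are bounded and $b$ grows linearly.

**Step 5: the cost.** Apply (3) with $\tilde\lambda_{ij}=\lambda_{ij}1_{b_{ij}\ge\delta}$. Since $\ell\ge0$,
$$\ell\Big(\lambda1_{b\ge\delta},\frac bN\Big)\le\ell\Big(\lambda,\frac{b\vee\delta}N\Big)+\frac\delta N\le\lambda\Big(\log\frac{N\lambda}{b\vee\delta}-1\Big)+\frac{b+2\delta}N.$$
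Use (8), and rewrite the integral against $\lambda_{ij}$ as an expected sum over the points of $\Pi$:
$$\frac{\operatorname{Ent}(\tilde P|P_{\mathbf v^N})}N\le\frac1N\mathbb E\sum_{t\le\tau}\Big(\log\frac{\bar k}{b(x,\omega)}-1\Big)+\frac1N\mathbb E\sum_{t\le\tau}\log\frac{b(x,\omega)}{b(w,\omega)\vee\delta}+\mathbb EQ^{\pi^N}(1)+C\delta.$$
The first term tends to $(1-\delta)\,q(\log(\bar k/b)-1)$ as $N\to\infty$, since the summand is in $L^1(q)$ and $\mathbb P(\tau\le T)\to0$.

In the second term, a good point contributes at most $4s$, by (10). A bad point contributes at most $\log(b(x,\omega)/\delta)\le\delta|x|+2\log(1/\delta)$. So this term is at most $Cs+2\log(1/\delta)\,\mathbb EB/N$, which vanishes in the iterated limit by (11).

With (7) and (4), we obtain
$$\limsup_{s\to0}\limsup_N\tfrac1N\operatorname{Ent}(\tilde P|P_{\mathbf v^N})\le J(\pi,Q).$$
The event $E=\{(\pi^N,Q^N)\in O\}$ has $\tilde P(E)\to1$ in the same limit. The entropy inequality
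$$\log P_{\mathbf v^N}(E)\ge-\frac{\operatorname{Ent}(\tilde P|P_{\mathbf v^N})+\log2}{\tilde P(E)}$$
finishes the proof. ∎

## 3. The initial law

Let $\mathcal G$ be the convex set of bounded probability densities with compact support in $\{m>0\}$. They have finite entropy relative to $m$.

**Lemma 3.** *Let $z\in Z$. Then $A(z)<\infty$. If $K_z(\rho)<\infty$, there are $\rho_n\in\mathcal G$ with $\rho_n\to\rho$, $\rho_n(\zeta)=z$ and $\limsup\operatorname{Ent}(\rho_n|m)\le K_z(\rho)$.*

*Proof.* The set $\{g(\zeta):g\in\mathcal G\}$ is convex. Its closure contains every $\zeta(v)$, and hence their convex hull $\bar Z$. It therefore contains the open set $Z$, and so $A(z)<\infty$.

First condition $\rho$ on $\{|v|\le n,\ m\ge1/n,\ d\rho/dv\le n\}$. This gives elements of $\mathcal G$ that converge to $\rho$, together with their energy, momentum and entropy.

Next, suppose that $\Delta=e-\rho(\zeta_0)>0$, so that $\gamma^*<\infty$. As in [BBBC], we add a few fast particles. By (M), there is a compact $\Gamma_n\subset\{m>0,\ |v|\ge n\}$ with $m(\mathrm e^{\gamma^*\zeta_0}1_{\Gamma_n})\ge1$. The probability density $g_n\propto\mathrm e^{\gamma^*\zeta_0}m1_{\Gamma_n}$ then satisfies $\operatorname{Ent}(g_n|m)\le\gamma^*g_n(\zeta_0)$. Mix it in with weight $\Delta/g_n(\zeta_0)\to0$. In the limit this adds energy $\Delta$, no momentum and, by convexity, at most $\gamma^*\Delta$ to the entropy.

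The moments now tend to $z$. Fix $d+2$ elements of $\mathcal G$ whose moments span a simplex with $z$ in its interior. Mixing them in with weights $o(1)$ makes the moments exactly $z$. ∎

**Lemma 4.** *There is a constant multiple $\Lambda^N$ of the initial law, equal to $m^{\otimes N}$ in the canonical case, with the following properties.*

*(i) For $\phi\in C_b(\mathbb R^d)$ and $\gamma<\gamma^*$,*
$$\limsup\tfrac1N\log\Lambda^N\big(\mathrm e^{N\pi^N(\phi+\gamma\zeta_0)}\big)\le\log m(\mathrm e^{\phi+\gamma\zeta_0}).$$

*(ii) For every $\rho$ and every open $U\ni\rho$,*
$$\liminf\tfrac1N\log\Lambda^N\big(\pi^N\in U,\ \pi^N(\zeta_0)\le e+1\big)\ge-K_z(\rho).$$
*In the canonical case, $z\in Z$ is arbitrary.*

*Proof.* Consider the microcanonical case. Let $W_N=\{\mathbf v:|\pi^N(\zeta)-z|\le N^{-1/4}\}$. For large $N$ and $\mathbf v\in W_N$, there is a unique map $\varphi(v)=av+c$ with $a>0$ such that $\Phi\mathbf v=(\varphi(v_i))_i$ lies in $\Sigma_N$. It depends only on $\pi^N(\zeta)$, and $|a-1|+|c|\le\varepsilon_N\to0$ uniformly on $W_N$.

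The orthogonal maps of $\mathbb R^{dN}$ that fix all vectors $(v,\dots,v)$ preserve $W_N$, commute with $\Phi$, and act transitively on $\Sigma_N$. So $\Phi$ maps Lebesgue measure on $W_N$ to a uniform measure on $\Sigma_N$. Therefore
$$\Lambda^N(G)=\int_{W_N}G(\Phi\mathbf v)\prod_im(\varphi(v_i))\,d\mathbf v$$
defines a multiple of the microcanonical law.

(i) The function $h=\mathrm e^{\phi+\gamma\zeta_0}m$ is continuous and has Gaussian decay. The integral in (i) is at most
$$\Big(\int\sup_{|a-1|+|c|\le\varepsilon_N}h(av+c)\,dv\Big)^N=\Big(\int h\,dv+o(1)\Big)^N,$$
by dominated convergence.

(ii) By Lemma 3 we may assume that $\rho\in\mathcal G$ and $\rho(\zeta)=z$. Let the $v_i$ be independent with law $\rho$. The measure in (ii) is at least
$$\mathbb E\Big[1\{\mathbf v\in W_N,\ \pi^N(\Phi\mathbf v)\in U\}\prod_i\frac{m(\varphi(v_i))}{\rho(v_i)}\Big].$$
The event has probability tending to one, by Chebyshev's inequality and the law of large numbers. Since $\log m$ is uniformly continuous near the support of $\rho$, the logarithm of the product, divided by $N$, tends in probability to $-\operatorname{Ent}(\rho|m)$. This proves (ii).

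In the canonical case (i) is an identity, and (ii) follows in the same way with $\varphi$ the identity map. ∎

## 4. Proof of parts (a) and (b)

Put $\mathbf P^N=\int\Lambda^N(d\mathbf v)P_{\mathbf v}$ and $X^N=(\pi_0^N(\zeta),\pi^N,Q^N)$. By the conservation laws, $X^N\in\mathcal X$.

**Compact sets.** For locally bounded symmetric $F$, the exponential martingale gives
$$E_{\mathbf v}\exp\Big(N\big[Q^N(F)-Q^{\pi^N}(\mathrm e^F-1)\big]\Big)=1.\tag{12}$$
For $\phi\in C_b$, $0\le\gamma<\gamma^*$ and symmetric $F\in C_b$, set
$$G(z,\pi,Q)=\pi_0(\phi)+\gamma e-\log m(\mathrm e^{\phi+\gamma\zeta_0})+Q(F)-Q^\pi(\mathrm e^F-1).$$
By (12) and Lemma 4(i), $\mathbf P^N(\mathrm e^{NG(X^N)})\le\mathrm e^{o(N)}$. Each $G$ is continuous on $\mathcal X$, since the energy is locally bounded there and $b$ grows linearly.

The usual variational formulas for entropy read
$$\sup_F\big[Q(F)-Q^\pi(\mathrm e^F-1)\big]=J(\pi,Q),$$
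$$\sup_\phi\big[\pi_0(\phi)-\log m(\mathrm e^{\phi+\gamma\zeta_0})\big]=\operatorname{Ent}(\pi_0|m)-\gamma\pi_0(\zeta_0).$$
Hence $\mathcal I=\sup G$ on $\mathcal X$, and both $J$ and $\mathcal I$ are lower semicontinuous there. A compact subset of $\mathcal X$ on which $\mathcal I>c$ is covered by finitely many open sets $\{G>c\}$. Markov's inequality now gives, for compact $\mathcal C$,
$$\limsup\tfrac1N\log\mathbf P^N(X^N\in\mathcal C)\le-\inf_{\mathcal C}\mathcal I.\tag{13}$$

**Tightness and level sets.** Fix $\gamma\in(0,\gamma^*)$. Taking $\phi=F=0$ above gives $\mathcal I\ge\gamma e-C$ and $\mathbf P^N(\pi_0^N(\zeta_0)>M)\le\mathrm e^{-N(\gamma M-C)}$ for large $N$.

Now work on $\mathcal X\cap\{e\le M\}$, where $z$ and all the $\pi_t$ lie in fixed compact sets. For a time interval $\Delta$ of length at most $h<1$, let
$$F_0=\log(2+|x|+|x'|),\qquad F_\Delta=1_\Delta(t)\log(1/h).$$
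Both satisfy $Q^\pi(\mathrm e^F-1)\le C_M$. By (12) and (2), both therefore satisfy
$$P_{\mathbf v}\big(Q^N(F)>L\big)\le\mathrm e^{-N(L-C_M)},\qquad Q(F)\le J(\pi,Q)+C_M.\tag{14}$$

The set $\{Q:Q(F_0)\le L\}$ is compact. If $Q(F_\Delta)\le L$ for each of the $\lceil T/h\rceil$ intervals of a grid of mesh $h$, then (1) gives
$$\|\pi_t-\pi_{t'}\|_{TV}\le8L/\log(1/h)\qquad\text{for }|t-t'|\le h.$$
So the first bound in (14) gives exponential tightness of $X^N$, by the standard criterion of compact containment and modulus of continuity [FK, Ch. 4]. Thus (13) holds for all closed sets.

The second bound in (14) and the Arzelà–Ascoli theorem show that
$$\mathcal X\cap\{e\le M,\ J\le M\}\ \text{ is compact.}\tag{15}$$
Hence $\mathcal I$ has compact level sets, and so does $I$ in both ensembles.

**Lower bound.** Let $(\pi,Q)\in O\cap\hat{\mathcal S}$ with $\mathcal I(z,\pi,Q)<\infty$, where $z$ is as in Lemma 4(ii). Let $\varepsilon>0$. There is a neighbourhood $U$ of $\pi_0$ such that, for large $N$,
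$$P_{\mathbf v}\big((\pi^N,Q^N)\in O\big)\ge\mathrm e^{-N(J(\pi,Q)+\varepsilon)}$$
whenever the empirical measure of $\mathbf v$ lies in $U$ and has energy at most $e+1$. Otherwise a sequence of counterexamples would contradict Proposition 2. Lemma 4(ii) then gives
$$\liminf\tfrac1N\log\mathbf P^N\big((\pi^N,Q^N)\in O\big)\ge-\mathcal I(z,\pi,Q).\tag{16}$$

**The two ensembles.** In the canonical case, (a) is (13) for $\mathbb R^{1+d}\times C$, and (b) is (16) optimised over $z$.

In the microcanonical case, apply (13) to $\{z':|z'-z|\le\varepsilon\}\times C$ and let $\varepsilon\to0$. Since the level sets are compact, the bound becomes $-\inf_C\mathcal I(z,\cdot)$. Taking $C=\mathcal S$ gives $\limsup\frac1N\log\Lambda^N(1)\le-A(z)$, and Lemma 4(ii) gives the matching lower bound. Dividing by $\Lambda^N(1)=\mathrm e^{-NA(z)+o(N)}$ yields (a) and (b). ∎

## 5. Proof of part (c)

As in [LW, He, BBBC], we keep fast particles in reserve and release them at the jumps of $\mathcal E$. The only input from Boltzmann theory is the following classical fact; see [LM] for existence and moment production, and [ACGM, §2] for propagation.

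> Every nonzero $0\le\alpha\in L^1$ with finite third moment is the initial datum of an $L^1$ solution $\alpha_t$ that conserves mass, momentum and energy. Its third moment is bounded in time. Moreover $\alpha_t(|v|^3)\le C(1+1/t)$, where $C$ depends only on upper bounds for the mass, its inverse and the energy.

In the canonical case, let $e=\mathcal E(T)$ and let $u$ be the mean of $f_0$. In either ensemble, if $K_z(f_0)<\infty$, take $\rho_n\to f_0$ from Lemma 3. Otherwise take any compactly supported probability densities $\rho_n\to f_0$ with energies tending to $e$.

Split $\rho_n=\alpha^n_0+\beta_n$, where $\beta_n=\rho_n1_{|v|>r_n}$ and $r_n\to\infty$ so slowly that $\alpha_0^n(\zeta_0)\to\mathcal E(0)$. Then
$$\beta_n(\zeta_0)\to e-\mathcal E(0),\qquad\beta_n(1+|v|)\to0.$$
Put $c(t)=(e-\mathcal E(t))/(e-\mathcal E(0))$. Let $\alpha^n_t$ follow the solution above between the jumps of $\mathcal E$, and add $(c(t)-c(t+))\beta_n$ to it just after each jump time $t$. Define
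$$\pi^n_t=\alpha^n_t+c(t)\beta_n,\qquad Q^n=Q^{\alpha^n}.$$
This pair satisfies (1) and has constant energy and momentum. It lies in $\hat{\mathcal S}$, because the third moment of $\alpha^n_t$ is bounded for each $n$. Since $Q^n\le Q^{\pi^n}$,
$$J(\pi^n,Q^n)\le Q^{\pi^n}(1)-Q^n(1)\le C\beta_n(1+|v|)\to0.$$
By (15) and lower semicontinuity, a subsequence converges to a pair $(\pi,Q)$ with $J=0$. Thus $Q=Q^\pi$, and $\pi$ is a continuous weak solution with initial datum $f_0$ and constant momentum.

**The energy.** Fix $t>0$. A positive time has elapsed since the start and since every release before $t$. So the third moments of $\alpha^n_t$ are bounded uniformly in $n$. As $\alpha^n_t\to\pi_t$ weakly,
$$\pi_t(\zeta_0)=\lim\alpha^n_t(\zeta_0)=e-c(t)\big(e-\mathcal E(0)\big)=\mathcal E(t).$$

**The probability.** It follows that $\mathcal I(z,\pi,Q^\pi)=K_z(f_0)$. In the canonical case our $z$ is optimal, since the constraint defining $\mathcal X$ fixes $u$ and requires $e\ge\mathcal E(T)$. This gives the stated values of $I$.

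Every open $O\ni(\pi,Q^\pi)$ eventually contains the points $(\pi^n,Q^n)\in\hat{\mathcal S}$ of the subsequence, and $\limsup\mathcal I(z,\pi^n,Q^n)\le K_z(f_0)$. Part (b) gives the lower bound.

**Densities.** By (1), all the $\pi_t$ are dominated by one finite measure. So a single Lebesgue-null Borel set $\mathcal N$ carries all their singular parts.

For fixed $v_*$, the set of $(v,\omega)$ with $v'\in\mathcal N$ or $v_*'\in\mathcal N$ is null. Indeed, if $v-v_*$ is standard Gaussian and $\omega$ is independent and uniform, then $v'-v_*$ and $v_*'-v_*$ are isotropic and their lengths have densities. The same holds with the two particles exchanged.

Hence, $Q^\pi$-almost everywhere, an outgoing velocity lies in $\mathcal N$ only if both incoming velocities do. So $\nabla1_{\mathcal N}\le0$ almost everywhere, and (1) gives $\pi_t(\mathcal N)\le\pi_0(\mathcal N)=0$. Thus $\pi_t=f_t\,dv$ for every $t$. ∎
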